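\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\cf}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\Hs}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
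\newcommand{\x}{\mathsf x}
\newcommand{\y}{\mathsf y}
\newcommand{\z}{\mathsf z}
\newcommand{\e}{\mathsf e}
\newcommand{\sS}{\mathsf S}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}

\title{The Markovian limit of the truncated BBGKY hierarchy:\\ large data, all times and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear equation with memory obtained by closing the BBGKY hierarchy of a weakly coupled gas at the level of pair correlations. Its convergence to the homogeneous Landau equation was known for short times, near a Maxwellian, for one explicit potential, and along subsequences. We prove that for every nonnegative Schwartz initial datum and every sufficiently small value of the scaling parameter $\eps$, the equation has a unique global solution, which stays within distance $C\eps$ of the Landau solution for all times. No cutoff on relative velocities is used, and all nonzero smooth radial potentials of finite range are admissible. The solution relaxes to a Maxwellian whose temperature we compute exactly. The formula shows that the rate $\eps$ is optimal for every initial datum.
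\end{abstract}

\tableofcontents

\section{Introduction}

The Landau equation is expected to describe a gas of classical particles that undergo many weak deflections \cite{Sp}. Bogolyubov's formal derivation \cite{Bo} has two steps. First, correlations of three or more particles are discarded. For a spatially homogeneous gas with radial pair potential $\phi$, this leaves, to leading order,
\begin{align*}
\partial_\tau f&=\eps\,\nabla_v\cdot\iint\nabla\phi(x)\,g(\tau,x,v,v')\ud x\ud v',\\
\partial_\tau g+(v-v')\cdot\nabla_xg&=\nabla\phi(x)\cdot(\nabla_v-\nabla_{v'})\big(f(\tau,v)f(\tau,v')\big),\qquad g|_{\tau=0}=0 .
\end{align*}
Second, the pair correlation $g$ is assumed to adjust instantaneously to $f$ on the time scale $t=\eps\tau$. This paper is about the second step. Eliminating $g$, one finds that $u_\eps(t)=f(t/\eps)$ solves
\begin{equation}\label{main}
\begin{aligned}
\partial_tu_\eps(t,v)&=\nabla_v\cdot\int_0^{t/\eps}\!\!\int\sK\big(\tau(v-v')\big)(\nabla_v-\nabla_{v'})\big(u_\eps(t-\eps\tau,v)\,u_\eps(t-\eps\tau,v')\big)\ud v'\ud\tau,\\
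u_\eps(0)&=u_0,\qquad\qquad \sK(y):=\int\nabla\phi(x)\otimes\nabla\phi(x-y)\ud x .
\end{aligned}
\end{equation}
Let $P_w$ and $P_w^\perp$ be the orthogonal projections onto $\R w$ and $w^\perp$. The formal limit of \eqref{main} is the Landau equation
\begin{equation}\label{landau}
\begin{aligned}
\partial_tu&=\nabla_v\cdot\int a(v-v')(\nabla_v-\nabla_{v'})\big(u(t,v)u(t,v')\big)\ud v',\qquad u(0)=u_0,\\
a(w)&=\int_0^\infty\sK(\tau w)\ud\tau=\frac{\Lambda}{|w|}P_w^\perp .
\end{aligned}
\end{equation}

Bobylev, Pulvirenti and Saffirio \cite{BPS} proved that the particle system is consistent with \eqref{landau} at time zero. The first result for \eqref{main} on a macroscopic time interval is due to Vel\'azquez and Winter \cite{VW}. They discovered that the memory operator is dissipative on average in time, and they obtained existence and convergence with a cutoff on small relative velocities. Winter \cite{W} removed the cutoff, and to our knowledge his theorem is the strongest one available. In both \cite{VW} and \cite{W} the time interval is short, $u_0$ is a small perturbation of a Maxwellian, the potential is $\phi=\sqrt{2/\pi}\,K_0(|x|)$, and convergence holds along a subsequence, with no rate. The question of global-in-time estimates is raised in \cite{VW}. Related results concern the mean-field scaling on shorter time scales \cite{DSR}, or a tagged particle, for which the limit equation is linear \cite{BL,DL}.

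We remove all four restrictions. For any nonnegative Schwartz datum and a general class of potentials, we prove that
\[
c\,\eps\le\sup_{t\ge0}\|u_\eps(t)-u(t)\|_{L^1}\le C\eps .
\]
The upper bound also holds in weighted Sobolev norms of any order. We rely on the global regularity of \eqref{landau}, proved by Guillen and Silvestre \cite{GS}, and on the convergence to equilibrium proved by Carrapatoso, Desvillettes and He \cite{CDH}.

The main difficulty lies at high frequencies in time. Let $\omega$ be the frequency dual to $t/\eps$. For $|\omega|\gg\jv$, equation \eqref{main} behaves like a wave equation $\eps\partial_t^2u=\kappa\Delta_vu$. For the potential of \cite{VW,W} these waves are strongly damped, as a consequence of the singularity of $\phi$ at the origin. For a smooth potential the damping vanishes to infinite order as $\jv/|\omega|\to0$, and it does not control the first-order terms in the equation. We use instead that the waves travel outwards in $v$ until they reach the region $|v|\sim|\omega|$, where they are absorbed. This gives a weak coercivity, of size $\sqrt\eps$. It is sufficient because perturbations with zero mass and momentum change the memory kernel very little at high frequencies.

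Several tools are borrowed. The time-averaged coercivity is the idea of \cite{VW}. The multiplier that detects outgoing waves is of Morawetz type \cite{Mo}, and we use it in a bounded form, as Doi \cite{Doi} did for Schr\"odinger equations. Time-dependent coefficients are handled by the wave packet proof of the sharp G\aa rding inequality \cite{CF}. The use of polynomial weights and of an absorbing term follows \cite{CM,GMM}.

Section \ref{sec:main} contains the results, an outline of the proof and estimates for the kernels. Section \ref{sec:lin} treats the linearization of \eqref{main} around the Landau solution. In Section \ref{sec:nonlin} we estimate the quadratic terms and construct an approximate solution. The theorems are proved in Section \ref{sec:ex}.

\section{Main results, notation and auxiliary lemmas}\label{sec:main}

\subsection{Formulation of the main results}

\begin{assumption}\label{ass}
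The potential $\phi\in H^1(\R^3)$ is real and radial, and $\hat\phi$ does not have compact support. Moreover $\Phi:=\phi*\phi$ has the form $\Phi(x)=\varphi(|x|)$, where $\varphi\in C^\infty([0,\infty))$ decays rapidly together with all its derivatives.
\end{assumption}

This holds for every nonzero radial $\phi\in C_c^\infty$, for Gaussians, and for $e^{-|x|}$. It also holds for the potential of \cite{VW,W}, where $\varphi(r)=c(1+r)e^{-r}$.

\begin{definition}
Let $\jv=(1+|v|^2)^{1/2}$. For $k\in\mathbb N$, let $\Hs^k$ be the space of functions with finite norm
\[
|f|_k:=\sum_{l+|\beta|\le k}\|\jv^l\partial^\beta f\|_{L^2(\R^3)} .
\]
We write $m_T(v)=(2\pi T)^{-3/2}e^{-|v|^2/2T}$. A function is called \emph{neutral} if $\int f=0$ and $\int vf=0$.
\end{definition}

After a translation in $v$ and a rescaling of $\phi$, any nonzero Schwartz datum $u_0\ge0$ satisfies
\begin{equation}\label{data}
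0\le u_0\in\mathcal S(\R^3),\qquad\int u_0=1,\qquad\int vu_0=0,\qquad\int|v|^2u_0=:3T_0 .
\end{equation}

\begin{theorem}\label{thm1}
Let $\phi$ satisfy Assumption \ref{ass}, let $u_0$ satisfy \eqref{data}, and let $n\ge200$. There is $\eps_0>0$ such that for $0<\eps\le\eps_0$ equation \eqref{main} has a global solution $u_\eps\in C^1([0,\infty);\Hs^n)$. It is the only solution in $C([0,t_1];\Hs^{200})$, for any $t_1>0$. As $t\to\infty$,
\begin{equation}\label{temp}
|u_\eps(t)-m_{T_\eps}|_n\to0,\qquad T_\eps:=\frac12\Big(T_0+\sqrt{T_0^2+\tfrac43\eps\|\phi\|_{L^2}^2}\Big).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, let $u$ be the solution of \eqref{landau}. There are $c,C>0$ such that for $0<\eps\le\eps_0$,
\[
\sup_{t\ge0}|u_\eps(t)-u(t)|_n\le C\eps,\qquad\lim_{t\to\infty}\|u_\eps(t)-u(t)\|_{L^1}\ge c\,\eps .
\]
\end{theorem}

\begin{remark}
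The datum may be far from equilibrium and may vanish on open sets. We have not optimized the regularity. The results of \cite{VW,W} allow perturbations of finite Sobolev regularity and use exponential weights, and in these respects they are not contained in ours. We do not claim that $u_\eps\ge0$, and we do not justify the truncation of the hierarchy.
\end{remark}

\subsection{Strategy of the proofs of Theorems \ref{thm1} and \ref{thm2}}

\begin{enumerate}[(i)]
\item We linearize \eqref{main} around a time-mollification of the Landau solution and work in $L^2$ in time, with no exponential weight. The highest derivatives are controlled by damping for $|\omega|\ls\jv$ (Lemma \ref{garding}) and by a Morawetz estimate for $|\omega|\gg\jv$ (Lemma \ref{mora}). The highest weight is controlled by the friction term of the Landau operator.
\item These estimates invert the linearized operator up to a term of finite rank in $v$ (Lemma \ref{absorb}). On that term the memory is a small perturbation, and we can use the stability of the Landau equation (Theorem \ref{linear}).
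\item We correct $u$ by a boundary layer at $t=0$ and by a shift of the temperature at $t=\infty$. The residual has size $\eps$. The quadratic terms lose a factor $\eps^{-3/4}$, so the contraction principle applies.
\end{enumerate}

Constants depend on $\phi$, $u_0$ and the order of the norms, but not on $\eps$, which is always taken small. We write $A\ls A'$ for $A\le CA'$, and $\ell=\log(1/\eps)$.

\subsection{The memory kernel}

We have $\varphi'(0)=0$ and
\[
\sK(x)=-\nabla^2\Phi(x)=k_\perp(|x|)P_x^\perp+k_\parallel(|x|)P_x,\qquad k_\perp=-\varphi'/r,\quad k_\parallel=-\varphi'' .
\]
In particular $\sK(0)=\kappa I$ with $\kappa=\frac13\|\nabla\phi\|_{L^2}^2$. We call $\phi$ \emph{regular} if $\varphi'''(0)=0$, and \emph{singular} otherwise.

\begin{notation}
For $\tau\ge0$ and $\Re\zeta\ge0$ let
\[
M(\zeta,w)=\int_0^\infty e^{-\zeta\tau}\sK(\tau w)\ud\tau,\qquad K_\tau[f]=\sK(\tau\,\cdot)*f,\qquad K^\zeta[f]=M(\zeta,\cdot)*f,
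\]
\[
B_\tau(f,g)=\nabla\cdot\big(K_\tau[f]\nabla g-(\nabla\cdot K_\tau[f])g\big)=K_\tau[f]:\nabla^2g-(\nabla^2:K_\tau[f])\,g .
\]
Define $B^\zeta$ in the same way from $K^\zeta$. Then $\Q:=B^{\zeta}|_{\zeta=0}$ is the Landau operator. For functions of $(t,v)\in\R\times\R^3$ let
\[
\K(f,g)(t)=\int_0^\infty(K_\tau[f]g)(t-\eps\tau)\ud\tau,\qquad B(f,g)(t)=\int_0^\infty B_\tau(f,g)(t-\eps\tau)\ud\tau .
\]
Functions given for $t\ge0$ are extended by zero unless stated otherwise, so \eqref{main} reads $\partial_tu_\eps=B(u_\eps,u_\eps)$ for $t>0$. Finally we set
\[
\rho=\jv+|\zeta|,\qquad d=\begin{cases}\rho^{-3}&\text{if $\phi$ is regular,}\\ \jv^{-1}\rho^{-2}&\text{if $\phi$ is singular.}\end{cases}
\]
Note that $\rho^{-3}\le d\le\jv^{-3}$.
\end{notation}

\begin{lemma}\label{kernel}
The following estimates hold uniformly for $\Re\zeta\ge0$.
\begin{enumerate}[(i)]
\item For $i\le1$ and $i+j\le2$, we have $|\partial_\zeta^j\nabla^iK^\zeta[f]|\ls\rho^{-1-i-j}|f|_{12}$. Moreover $|K^\zeta[f]-\kappa\zeta^{-1}I\int f|\ls\jv|\zeta|^{-2}|f|_{12}$.
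\item If $f$ is neutral, then $|K^\zeta[f]|\ls d\,|f|_{12}$.
\item $\|K^\zeta[f]\|_{L^\infty}+\|K^\zeta[\nabla^2f]\|_{L^2}\ls\|\jv^2f\|_{L^2}$, and
\[
\|\jv^{-3}K^\zeta[\nabla^2f]\|_{L^2}\ls\la\zeta\ra^{-1}\|\rho^{-1/2}f\|_{L^2}.
\]
\item For $j\le2$,
\[
|B^\zeta(f,g)|_k\ls\la\zeta\ra^{-1}|f|_{k+14}|g|_{k+2},\qquad|\partial_\tau^jB_\tau(f,g)|_k\ls\la\tau\ra^{-3}|f|_{k+14}|g|_{k+2+j}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varrho=|\zeta|+|w|$ and $\hat w=w/|w|$. A change of variables gives
\[
\partial_\zeta^j\partial_w^\gamma M=|w|^{-1-j-|\gamma|}\int_0^\infty e^{-s\zeta/|w|}(-s)^j\,s^{|\gamma|}(\partial^\gamma\sK)(s\hat w)\ud s .
\]
The function $s^{|\gamma|}(\partial^\gamma\sK)(s\hat w)$ is smooth on $[0,\infty)$ and rapidly decaying. For $\gamma\ne0$ it vanishes at $s=0$, and it vanishes to second order if $\phi$ is regular. If such a function vanishes to order $p$, its Laplace transform is $O(\la z\ra^{-p-1})$ for $\Re z\ge0$. Hence
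\begin{equation}\label{Mb}
\begin{gathered}
|\partial_\zeta^j\nabla^iM|\ls\varrho^{-1-i-j}\quad(i\le1),\qquad|M-\kappa\zeta^{-1}I|\ls|w||\zeta|^{-2},\\
|\nabla^2M|\ls|w|^{-1}\varrho^{-2},\qquad|\nabla^2M|\ls\varrho^{-3}\ \text{ if $\phi$ is regular.}
\end{gathered}
\end{equation}

(i) We have $|f|+|\nabla f|\ls\jv^{-8}|f|_{12}$. Splitting the convolution at $|w|=\jv/2$ gives the claim, except when $i+j=2$ and $|\zeta|\le1$, where the bound $\varrho^{-3}$ is not uniformly integrable near $w=0$. But $\partial_\zeta\nabla M$ and $\partial_\zeta^2M=-\nabla_w\int e^{-\zeta\tau}\tau\nabla\Phi(\tau w)\ud\tau$ are $w$-derivatives of kernels bounded by $C|w|^{-2}$. After a smooth cutoff to $|w|\le1$, we move this derivative onto $f$.

(ii) By (i) we may assume that $\rho$ is large. By neutrality,
\[
K^\zeta[f](v)=\int\big[M(v-v')-M(v)+v'\cdot\nabla M(v)\big]f(v')\ud v' .
\]
If $|\zeta|\ge\jv$, the bracket is $O(\la v'\ra^2d)$. In the regular case this is Taylor's formula. In the singular case we use Taylor's formula if $|v|\ge1$ and $|v'|\le|v|/2$, and $|\nabla M|\ls|\zeta|^{-2}$ otherwise. If $|\zeta|\le\jv$, the bracket is $O(|v'|^2|v|^{-3})$ for $|v'|\le|v|/2$, and the remaining region contributes $O(|v|^{-6})$.

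(iii) The $L^\infty$ bound follows from $|M|\ls|w|^{-1}\in L^2+L^\infty$. The Fourier transform of $M$ in $w$ is $\int e^{-\zeta\tau}\tau^{-5}\xi\otimes\xi\,\hat\Phi(\xi/\tau)\ud\tau$. It is bounded by $C|\xi|^{-2}\int r^3|\hat\phi(r)|^2\ud r$, so $f\mapsto K^\zeta[\nabla^2f]$ is bounded on $L^2$.

For the last estimate, let first $|\zeta|\ge1$. Then $\rho(v-w)\ls\jv\varrho$ and $\|\varrho^{1/2}\nabla^2M\|_{L^2_w}\ls|\zeta|^{-1}$, and the Cauchy--Schwarz inequality gives the claim. If $|\zeta|\le1$ and $r\ge1$, split $f$ at $|v'|=2r$. Use the $L^2$ bound for the inner part and $|\nabla^2M|\ls|w|^{-3}$ for the outer part. This gives $\|K^\zeta[\nabla^2f]\|_{L^2(|v|\le r)}\ls r^{1/2}\|\rho^{-1/2}f\|_{L^2}$, and we sum over dyadic $r$.

(iv) The first bound follows from (i). The second follows from
\[
\jv^{-j}|\partial_\tau^jK_\tau[f]|\ls\min\big(\|\jv^jf\|_{L^1},\ \tau^{-3}\|\jv^jf\|_{L^\infty}\big).\qedhere
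\]
\end{proof}

For $R\ge1$ define the \emph{damped region} $\Z_R$ of the $(\omega,v)$-space. It is $\{|\omega|\le R\jv\}$ if $\phi$ is regular, and the whole space if $\phi$ is singular. From now on $\rho$ and $d$ are evaluated at $\zeta=i\omega$. The geometric argument in the next lemma is the usual one for the Landau operator (cf.\ \cite{DV,VW}).

\begin{lemma}\label{pos}
Let $f\ge0$, $\int f=1$ and $\int|v|^2f+\|f\|_{L^2}\le C_0$. Then $\Re K^{i\omega}[f]\ge c_R\,d\,\cf_{\Z_R}I$, where $c_R>0$ depends only on $R$, $C_0$ and $\phi$.
\end{lemma}

\begin{proof}
We have $\Re M(i\omega,w)=\pi\int k\otimes k\,|\hat\phi(k)|^2\delta(\omega-k\cdot w)\ud k\ge|w|^{-1}g(\omega/|w|)P_w^\perp$, where
\[
g(s)=\pi^2\int_{|s|}^\infty(r^2-s^2)\,r\,|\hat\phi(r)|^2\ud r=\int_0^\infty\cos(sr)k_\perp(r)\ud r .
\]
By Assumption \ref{ass}, $g$ is positive, and it is nonincreasing in $|s|$. Moreover $g(s)=\frac12\varphi'''(0)s^{-2}+O(s^{-4})$, so $g(s)\ge c\la s\ra^{-2}$ in the singular case.

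There are $r_0,r_1>0$ such that, for any line, $f$ has mass at least $1/4$ in the set of $v'$ with $|v'|\le r_1$ and distance at least $r_0$ from the line. Take the line $v+\R e$, with $|e|=1$. On that set $|v-v'|\simeq\jv$ and $|P^\perp_{v-v'}e|\ge r_0/|v-v'|$. Thus $e\cdot\Re K^{i\omega}[f]e\ge c\jv^{-3}g(C\omega/\jv)$, which is the claim.
\end{proof}

The combination $B(f,g)+B(g,f)$ is neutral, by symmetry in $v$ and $v'$. The next lemma replaces the conservation of energy.

\begin{lemma}\label{energy}
Let
\[
e_\tau(f,g)=\iint\nabla\Phi(\tau(v-v'))\cdot(\nabla_v-\nabla_{v'})\big(g(v)f(v')\big)\ud v\ud v',\quad\E(f,g)(t)=\int_0^\infty e_\tau(f,g)(t-\eps\tau)\ud\tau .
\]
Then $|e_\tau(f,g)|\ls\la\tau\ra^{-3}|f|_3|g|_3$ and
\[
\int|v|^2\big(B(f,g)+B(g,f)\big)\ud v=2\eps\,\partial_t\E(f,g),\qquad\int_0^\infty e_\tau(m_T,m_T)\ud\tau=\frac{\|\phi\|_{L^2}^2}{T}.
\]
\end{lemma}

\begin{proof}
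The bound holds because $\nabla\Phi\in L^1\cap L^\infty$. With $w=v-v'$ we have $-\sK(\tau w)w=\partial_\tau[\nabla\Phi(\tau w)]$. Symmetrizing in $v,v'$, the left-hand side of the first identity becomes $2\int_0^\infty(\partial_\tau e_\tau)(f,g)(t-\eps\tau)\ud\tau$. We integrate by parts in $\tau$ and use $\nabla\Phi(0)=0$. For the second identity, note that $(\nabla_v-\nabla_{v'})(m_T(v)m_T(v'))=-\frac wTm_T(v)m_T(v')$ and $\int_0^\infty w\cdot\nabla\Phi(\tau w)\ud\tau=-\Phi(0)=-\|\phi\|_{L^2}^2$.
\end{proof}

\subsection{The limit equation}

Let $m=m_{T_0}$. We use the following known results on \eqref{landau}, for data as in \eqref{data}.
\begin{enumerate}[(L1)]
\item There is a unique global solution $0\le u\in C^\infty([0,\infty);\mathcal S)$. It conserves mass, momentum and energy, and its Fisher information is finite and nonincreasing. See \cite[Theorems 1.1, 1.2]{GS}, together with \cite[Theorems 1.1, 1.2]{HJL} for data without a Gaussian bound and \cite{HY} for regularity up to $t=0$.
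\item Every moment of $u(t)$ grows at most linearly in $t$, and $\|u(t)-m\|_{L^1}\le C_p\la t\ra^{-p}$ for every $p$ \cite{CDH}.
\item The operator $L_mh=\Q(m,h)+\Q(h,m)$ is symmetric in $L^2(m^{-1})$, and its kernel is spanned by $m$, $v_im$ and $|v|^2m$. For $h$ orthogonal to the kernel, $-\int hL_mh\,m^{-1}\ge c\int\jv^{-1}h^2m^{-1}$ \cite{DLe,Guo}.
\end{enumerate}

The next lemma follows from these by the method of slowly growing bounds \cite{TV}.

\begin{lemma}\label{decay}
For all $j,k,p$ we have $|\partial_t^j(u(t)-m)|_k\le C\la t\ra^{-p}$.
\end{lemma}

\begin{proof}
By (L2), interpolation and the equation, it suffices to show that each norm $\|\jv^l\nabla^ku\|_{L^2}$ grows at most polynomially. Let $P$ denote polynomially bounded functions of $t$. By (L1) and Sobolev's inequality, $\|u\|_{L^3}\le C$. With (L2) and H\"older's inequality this gives the case $k=0$.

Let $k\ge1$, assume the claim below order $k$, and put $D=1+\|\jv^{l-3/2}\nabla^{k+1}u\|_{L^2}$. Weighted interpolation gives $\|\jv^{l'}u\|_{H^{k-1+s}}\le PD^{s/2}$ for all $l'$ and all $0\le s<2$. For $|\alpha|=k$ we have
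\[
\partial_t\partial^\alpha u=\nabla\cdot\big((a*u)\nabla\partial^\alpha u+G\big),
\]
where $G$ is a sum of terms $(a*\partial^\beta u)\partial^\gamma u$ with $|\beta|+|\gamma|=k+1$ and $\beta\ne0$. If $|\beta|=1$, use $\|a*\nabla u\|_{L^6}\le C$ and $H^{1/2}\subset L^3$. If $|\beta|\ge2$, use the Calder\'on--Zygmund bound $\|a*\partial^\beta u\|_{L^4}\ls\|\nabla^{|\beta|-2}u\|_{L^4}$, and $H^{3/4}\subset L^4$ for both factors. In both cases $\|\jv^{l'}G\|_{L^2}\le PD^{3/4}$. By Lemma \ref{pos} with $\omega=0$,
\[
\frac{\mathrm d}{\mathrm dt}\|\jv^l\nabla^ku\|_{L^2}^2+cD^2\le PD^{7/4}.
\]
Young's inequality completes the induction.
\end{proof}

We also record the friction identity (cf.\ \cite{CM}). Let $f$ have unit mass and lie in a bounded subset of $\mathcal S$. Put $A=a*f$ and $b=\nabla\cdot A$. For $l>0$, integration by parts gives
\begin{equation}\label{fric}
-\int\jv^{2l}h\,\Q(f,h)=\int\jv^{2l}A\nabla h\cdot\nabla h+\int\Gamma_lh^2,\qquad\Gamma_l=2l\Lambda\jv^{2l-3}+O(\jv^{2l-4}).
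\end{equation}
Indeed $\Gamma_l=-\frac12A:\nabla^2\jv^{2l}-b\cdot\nabla\jv^{2l}+\frac12(\nabla\cdot b)\jv^{2l}$. Here $\nabla\cdot b=-8\pi\Lambda f$, and for large $|v|$ we have $A=a(v)+O(|v|^{-2})$ and $b=-2\Lambda v|v|^{-3}+O(|v|^{-3})$.

\section{The linear equation}\label{sec:lin}

Let $\bar u(t)$, $t\in\R$, be the convolution in time of $u(|t|)$ with an even nonnegative mollifier of width $\eps$. In this section we solve
\begin{equation}\label{lin}
\partial_th-Lh=F,\qquad Lh:=B(\bar u,h)+B(h,\bar u),
\end{equation}
for $h$ and $F$ vanishing for $t<0$.

\subsection{Function spaces and product estimates}

\begin{notation}
We write $\hat g(\theta,v)$ for the Fourier transform in $t$, and always $\omega=\eps\theta$, $\omega'=\eps\theta'$. The norm and inner product of $L^2(\R\times\R^3)$ are $\|\cdot\|$ and $\la\cdot,\cdot\ra$, and $\|g\|_k$ is the norm of $L^2(\R;\Hs^k)$. Functions of $(\omega,v)$, such as $\rho$ and $d$, act as Fourier multipliers in time. We put $\W=\{|\omega|\ge\jv\}$.

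Let $\mu$ be the sum of Lebesgue measure and the Dirac mass at $0$. For $f(t)=\int e^{i\theta't}f_{\theta'}\ud\mu(\theta')$ let
\[
\|f\|_{Z^k}=\int\la\omega'\ra^2|f_{\theta'}|_k\ud\mu(\theta') .
\]
\end{notation}

By the Cauchy--Schwarz inequality,
\begin{equation}\label{wiener}
\|f\|_{Z^k}\ls\eps^{-1/4}\big(\|f\|_k+\eps^{1/2}\|\la\omega\ra^2\partial_tf\|_k\big).
\end{equation}
The function $\bar u(t)$ satisfies the hypotheses of Lemma \ref{pos} uniformly in $t$ and $\eps$. Its constant part is $\bar u_0=m$. For $\theta'\ne0$ the coefficient $\bar u_{\theta'}$ is neutral, and $|\bar u_{\theta'}|_k\ls\la\theta'\ra^{-2}\la\omega'\ra^{-6}$ by Lemma \ref{decay}. Therefore, for all $k$,
\begin{equation}\label{ubar}
\|\bar u\|_{Z^k}\ls1,\qquad\int|\theta'|\la\omega'\ra^4|\bar u_{\theta'}|_k\ud\mu\ls\ell .
\end{equation}
The basic formula is
\begin{equation}\label{conv}
\widehat{\K(f,g)}(\theta,v)=\int K^{i\omega}[f_{\theta'}](v)\,\hat g(\theta-\theta',v)\ud\mu(\theta').
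\end{equation}
Under the shift $\omega\to\omega-\omega'$, the weights $d^{1/2}$ and $\rho^s$ with $|s|\le2$ change at most by a factor $C\la\omega'\ra^2$. So, by Minkowski's inequality, pointwise bounds for $K^{i\omega}[f_{\theta'}]$ give weighted $L^2$ bounds for $\K(f,g)$. We use this repeatedly.

\begin{definition}
Fix an even integer $N\ge60$, and let $k_0=N/2+12$. We define
\[
[g]=\sum_{j\le N-2}\|\jv^{N-j-3/2}\nabla^jg\|+\|\rho^{-1/2}\nabla^{N-1}g\|,
\]
\[
\x(h)=[h]+[\nabla h],\qquad\y(h)=\|d^{1/2}\nabla^{N+1}h\|,\qquad\|h\|_X=\x(h)+\eps^{1/4}\big(\y(h)+[\partial_th]\big).
\]
For the source terms we use
\begin{align*}
\|F\|_Y=[F]+\inf\Big\{&\|\jv^{N+3/2}F^0\|+\|\jv^{N+3/2}G^0\|\\
&+\sum_{|\alpha|=N}\Big(\|\rho^{1/2}F^\alpha\|+\|\tilde F^\alpha\|_{L^2H^1}+\eps^{-1/4}\|d^{-1/2}G^\alpha\|\Big)\Big\}.
\end{align*}
The infimum is over all decompositions $F=F^0+\nabla\cdot G^0$ and $\partial^\alpha F=F^\alpha+\tilde F^\alpha+\nabla\cdot G^\alpha$. Elements of the spaces $X$ and $Y$ are required to vanish for $t<0$.
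\end{definition}

Note that $\|g\|_{N-2}\ls[g]$, that $\|\la\omega\ra h\|_{N-2}\ls\|h\|_X$, and that $\|F\|_Y\ls\|F\|_{N+2}$.

For $|\alpha|=N$, Leibniz' rule gives
\begin{equation}\label{leib}
\partial^\alpha B(f,g)=\nabla\cdot\K(f,\nabla\partial^\alpha g)+J_1(f,g)+J_0(f,g).
\end{equation}
Here $J_1$ is a linear combination of entries of $\K(\partial^\beta f,\partial^\gamma g)$ with $|\beta|=1$ and $|\gamma|=N+1$. The term $J_0$ has the same form, with $|\beta|\ge2$ and $|\beta|+|\gamma|=N+2$.

\begin{lemma}\label{prod}
The following estimates hold, with $\x=\x(h)$ and $\y=\y(h)$:
\begin{gather}
[B(f,h)]+\|\rho^{1/2}J_1(f,h)\|\ls\|f\|_{Z^{2N}}(\x+\y),\qquad\|\rho^{1/2}J_0(f,h)\|\ls\|f\|_{Z^{2N}}\,\x,\label{p1}\\
[B(h,f)]+\|\jv^{N+3/2}B(h,f)\|+\|\rho^{1/2}\partial^\alpha B(h,f)\|\ls\|f\|_{Z^{2N}}\,\x,\label{p2}\\
[B(f,h)]+\|\rho^{1/2}J_1(f,h)\|+\|\rho^{1/2}J_0(f,h)\|\ls\|f\|_{Z^{k_0}}(\x+\y)+\x(f)\|h\|_{Z^{k_0}} .\label{p3}
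\end{gather}
\end{lemma}

\begin{proof}
There are two ways to estimate a term $\K(\partial^\beta f,\partial^\gamma g)$.

(I) Put $f$ in $Z^{12+|\beta|}$. By Lemma \ref{kernel}(i), the kernel in \eqref{conv} gains a factor $\rho^{-1}$, and $\rho^{-2}$ if $\beta\ne0$. The terms of $\rho^{1/2}J_1$ and $\rho^{1/2}J_0$ are thus bounded by $\|\rho^{-3/2}\partial^\gamma g\|$. This is at most $\y(g)$ if $|\gamma|=N+1$, and $\ls\x(g)$ if $|\gamma|\le N$. The terms of $[B(f,g)]$ are bounded by $\|\jv^{N-j-3/2}\rho^{-1}\partial^\gamma g\|$ with $|\gamma|\le j+2\le N$, or by $\|\rho^{-3/2}\partial^\gamma g\|$ with $|\gamma|\le N+1$. These are $\ls\x(g)+\y(g)$.

(II) Put $g$ in a $Z$ space. For $|\beta|\le N+2$ and $l\in\mathbb N$,
\[
\|\rho^{1/2}\jv^l\K(\partial^\beta f,\partial^\gamma g)\|\ls\x(f)\,\|g\|_{Z^{l+|\gamma|+6}} .
\]
This follows from Lemma \ref{kernel}(iii) if $|\beta|\ge2$, and from Lemma \ref{kernel}(i) if $|\beta|\le1$.

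Now (I) gives \eqref{p1} and (II) gives \eqref{p2}. For \eqref{p3}, use (I) if $|\beta|\le N/2$ and (II) otherwise. In the second case $l+|\gamma|\le N/2+1$.
\end{proof}

\subsection{Coercivity}

\begin{lemma}[Damping]\label{garding}
For $R\ge1$, $v\in\R^3$ and $G\in L^2(\R;\mathbb C^3)$,
\[
\Re\int\K(\bar u,G)(t,v)\cdot\overline{G(t)}\ud t\ge\frac1{2\pi}\int\big(c_R\cf_{\Z_R}-C\eps^{3/5}\big)\,d\,|\hat G|^2\ud\theta .
\]
\end{lemma}

\begin{proof}
Let $\Psi\in C_c^\infty(-1,1)$ be real and even with $\int\Psi^2=1$. Put $\delta=\eps^{2/3}$ and $\Psi_\delta=\delta^{1/2}\Psi(\delta\,\cdot)$. Define $G_\eta$ by $\hat G_\eta(\theta)=\Psi_\delta(\theta-\eta)\hat G(\theta)$, and consider
\[
\mathcal G=\iint K^{i\eps\eta}[\bar u(t)](v)\,G_\eta(t)\cdot\overline{G_\eta(t)}\ud t\ud\eta .
\]
The matrix is symmetric, and $|\eps\eta-\omega|\le\eps^{1/3}$ on the support of $\hat G_\eta$. So Lemma \ref{pos}, applied with $R+1$, gives $\Re\mathcal G\ge c_R\int\cf_{\Z_R}d\,|\hat G|^2\ud\theta$.

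In Fourier variables, $\mathcal G$ is the form in the statement with the kernel $K^{i\omega}[\bar u_{\theta'}]$ of \eqref{conv} replaced by
\[
\int K^{i\eps\eta}[\bar u_{\theta'}]\,\Psi_\delta(\theta-\eta)\Psi_\delta(\theta-\theta'-\eta)\ud\eta .
\]
For $\theta'\ne0$ the function $\bar u_{\theta'}$ is neutral. By Lemma \ref{kernel}(ii), replacing the last factor by $\Psi_\delta(\theta-\eta)$ costs $C\delta|\theta'|\,d\,|\bar u_{\theta'}|_{12}$. Next we replace $\eps\eta$ by $\omega$. Since $\Psi$ is even, Taylor's formula and Lemma \ref{kernel}(i) show that this costs $C\eps^2\delta^{-2}\rho^{-3}|\bar u_{\theta'}|_{12}$. By \eqref{ubar}, the two forms differ by at most $C\eps^{2/3}\ell\int d\,|\hat G|^2\ud\theta$.
\end{proof}

The next lemma is the central estimate. For $R\ge8$ let $\B_\omega$ be the ball $\{v:R\jv\le2|\omega|\}$, which is empty for $|\omega|<R/2$. On it $\rho\simeq|\omega|$ and $(\omega,v)\in\W$.

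\begin{lemma}[Outgoing waves]\label{mora}
There are $c,C,R_0>0$ with the following property. For $R\ge R_0$ and $\eps\le\eps_0(R)$ there is an operator-valued Fourier multiplier $\sS=\sS(\omega)$ such that:
\begin{enumerate}[(i)]
\item $\sS(\omega)-2=\cf_{\B_\omega}(\sS(\omega)-2)\cf_{\B_\omega}$, and its norm on $H^{-1}$, $L^2$ and $H^1$ is at most $CR^{-1/2}$. If $\phi$ is singular, then $\sS=2$.
\item For $g\in L^2(\R;H^1)\cap H^1(\R;H^{-1})$,
\begin{align*}
\Re\la\partial_tg-\nabla\cdot\K(\bar u,\nabla g),\sS g\ra\ge{}&c_R\|\cf_{\Z_R}d^{1/2}\nabla g\|^2+c\sqrt{R\eps}\,\|d^{1/2}\nabla g\|^2\\
&-C\eps^{-1/2}\|\cf_\W\rho^{-1/2}g\|^2-C\|\rho^{-1/2}g\|^2 .
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
In the singular case this is Lemma \ref{garding}. Let $\phi$ be regular, so that $d=\rho^{-3}$. In this proof, constants depend on $R$ only where indicated.

\emph{Step 1: The multiplier.} Let $\chi_0$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
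\[
\chi=\chi_0(R\jv/|\omega|),\qquad\lambda=|\omega|/\sqrt{\kappa\eps},\qquad J=(\lambda^2-\Delta)^{-1},\qquad p=-\frac{2i\sqrt R}{\omega}\,v\cdot\lambda\nabla J,
\]
\[
q=\chi p\chi,\qquad Q=1+q,\qquad\mathsf E=\frac{i\sqrt R}{\lambda\omega}\,\chi(\lambda^2+\Delta)J\chi,\qquad\sS=1+Q^*Q+\mathsf E .
\]
On $\B_\omega$ we have $|v|\le2|\omega|/R$ and $|\nabla\chi|\ls R/|\omega|\ls1$. Hence $q$ and $[\nabla,q]$ have $L^2$ operator norm $\ls R^{-1/2}$, while $\mathsf E$ and $[\nabla,\mathsf E]$ have norm $\ls\sqrt\eps$. This gives (i). The map $\omega\mapsto q(\omega)$ is Lipschitz in the operator norm of $H^1$, with constant $C_R$.

The operator $\lambda\nabla J$ is convolution with $\lambda^3k(\lambda\,\cdot)$, where $\int\la x\ra|k|<\infty$. So for any matrix field $A$,
\begin{equation}\label{lip}
\|\cf_{\B_\omega}[p,A]\cf_{\B_\omega}\|_{L^2\to L^2}\ls R^{-1/2}\lambda^{-1}\sup_{\B_\omega}|\nabla A| .
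\end{equation}
We shall also use the following identity, for $p$ and for $q$:
\begin{equation}\label{comm}
\la[p,-\nabla\cdot A\nabla]f_1,f_2\ra=\la[p,A]\nabla f_1,\nabla f_2\ra+\la A\nabla f_1,[\nabla,p^*]f_2\ra-\la A[\nabla,p]f_1,\nabla f_2\ra .
\end{equation}

Set
\[
\D(g)=\|\cf_{\Z_R}\rho^{-3/2}\nabla g\|^2,\qquad\N^2=\eps^{1/2}\|\rho^{-3/2}\nabla g\|^2+\eps^{-1/2}\|\cf_\W\rho^{-1/2}g\|^2 .
\]
Then $\|\rho^{-3/2}\nabla Qg\|\ls\eps^{-1/4}\N$. Write $\mathcal T=-\nabla\cdot\K(\bar u,\nabla\,\cdot)$. Since $1+Q^*Q$ is self-adjoint and commutes with $\partial_t$, the left-hand side in (ii) equals
\begin{equation}\label{four}
\Re\la\mathcal Tg,g\ra+\Re\la\mathcal TQg,Qg\ra+\Re\la[q,\mathcal T]g,Qg\ra+\Re\la(\partial_t+\mathcal T)g,\mathsf Eg\ra .
\end{equation}
By Lemma \ref{garding}, the first two terms are at least $c_R(\D(g)+\D(Qg))-C\N^2$. In the other two we split $\mathcal T=\sH+\tilde{\mathcal T}$, where $\sH=-\nabla\cdot K^{i\omega}[m]\nabla$ and $\tilde{\mathcal T}$ comes from $\bar u-m$.

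\emph{Step 2: The contribution of $\sH$.} Fix $\omega$. In this step $g$ stands for $\hat g(\theta)$, and norms are taken in $v$. Let
\[
g_1=\chi g,\qquad b=\frac{\kappa}{\lambda\omega^2},\qquad\|f\|_\lambda^2=\|\nabla f\|^2+\lambda^2\|f\|^2 .
\]
Since $b\simeq\eps^{1/2}|\omega|^{-3}$ and $b\lambda^2\simeq\eps^{-1/2}|\omega|^{-1}$, we have $\int b\|g_1\|_\lambda^2\ud\theta\ls\N^2$. By Lemma \ref{kernel}(i),
\[
\sH=\frac{i\kappa}\omega\Delta-\nabla\cdot K'\nabla,\qquad|K'|\ls\frac1{R|\omega|}\quad\text{and}\quad|\nabla K'|\ls\frac1{\omega^2}\quad\text{on }\B_\omega .
\]
A direct computation gives
\[
\Big[p,\frac{i\kappa}\omega\Delta\Big]=\sqrt R\,b\cdot4\lambda^2(-\Delta)J,\qquad i\theta+\frac{i\kappa}\omega\Delta=\frac{i\kappa}\omega(\lambda^2+\Delta).
\]
We expand
\[
[q,\sH]=\chi[p,\sH]\chi+\chi p[\chi,\sH]+[\chi,\sH]p\chi,\qquad\chi(i\theta+\sH)g=(i\theta+\sH)g_1+[\chi,\sH]g,
\]
and $\chi Qg=g_1+\chi qg$. The leading parts of the last two terms of \eqref{four} then add up to
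\[
\sqrt R\,b\,\big\la\big(4\lambda^2(-\Delta)+(\lambda^2+\Delta)^2\big)Jg_1,g_1\big\ra=\sqrt R\,b\,\|g_1\|_\lambda^2 .
\]
There are three kinds of error terms.
\begin{itemize}
\item The leading commutator paired with $\chi qg$ is $O(b\|g_1\|_\lambda^2)$, because $\|\chi qg\|_\lambda\ls R^{-1/2}\|g_1\|_\lambda$.
\item The terms with $K'$ are also $O(b\|g_1\|_\lambda^2)$. For the commutator, use \eqref{comm}, \eqref{lip} and $\|[\nabla,p]\|\le\sqrt R/|\omega|$. For the term with $\mathsf E$, integrate by parts once.
\item The operator $[\chi,\sH]$ has order one. Its coefficients are bounded by $C_R\omega^{-2}$ and supported in $\mathcal S_\omega=\{|\omega|\le R\jv\le2|\omega|\}$, which lies in $\Z_R$. The same holds for its adjoint. So the terms containing it are at most
\[
C_R\,\omega^{-2}\big(\|\nabla g\|_{L^2(\mathcal S_\omega)}+\|\nabla Qg\|_{L^2(\mathcal S_\omega)}+\|g\|_{L^2(\B_\omega)}\big)\|g\|_{L^2(\B_\omega)} .
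\]
Their integral in $\theta$ is at most $C_R\eps^{1/4}(\D(g)+\D(Qg))^{1/2}\N+C_R\eps^{1/2}\N^2$.
\end{itemize}

\emph{Step 3: The contribution of $\tilde{\mathcal T}$.} For $\theta'\ne0$ let $A=K^{i\omega}[\bar u_{\theta'}]$. Both $\bar u_{\theta'}$ and its gradient are neutral, so $|A|+|\nabla A|\ls\rho^{-3}|\bar u_{\theta'}|_{13}$. Integration by parts gives $|\la\tilde{\mathcal T}g,\mathsf Eg\ra|\ls\N^2$. By \eqref{conv}, the Fourier transform of $[q,\tilde{\mathcal T}]g$ is the integral over $\theta'$ of
\[
[q(\omega),-\nabla\cdot A\nabla]f_1-\nabla\cdot A\nabla\big(q(\omega)-q(\omega-\omega')\big)f_1,\qquad f_1=\hat g(\theta-\theta').
\]
We pair this with $f_2=Q\hat g(\theta)$. By \eqref{comm} and \eqref{lip}, the first part is bounded by
\[
C|\bar u_{\theta'}|_{13}|\omega|^{-3}\big(\sqrt\eps\,\|\nabla f_1\|\|\nabla f_2\|+\|\nabla f_1\|\|f_2\|+\|f_1\|\|\nabla f_2\|\big),
\]
with norms in $L^2(\B_\omega)$. For $v\in\B_\omega$, either $(\omega-\omega',v)\in\W$ or $|\omega'|\ge1$. Using \eqref{ubar}, the integral over $\theta$ and $\theta'$ is therefore $\ls\N^2+\eps^{3/4}\ell\,\N\|\rho^{-1/2}g\|$.

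In the second part, the Lipschitz bound for $q$ gives a factor $C_R|\omega'|$. By \eqref{ubar}, this part contributes at most $C_R\eps\ell\,(\eps^{-1/4}\N+\|\rho^{-1/2}g\|)\,\eps^{-1/4}\N$.

\emph{Step 4: Conclusion.} For $\eps\le\eps_0(R)$, the expression \eqref{four} is thus at least
\[
\tfrac12c_R\D(g)+\frac{\sqrt R}{2\pi}\int b\,\|\nabla(\chi\hat g)\|_{L^2_v}^2\ud\theta-C\N^2-C\|\rho^{-1/2}g\|^2 .
\]
Outside $\Z_R$ we have $\chi=1$. Hence, for small $\eps$, the first two terms dominate $\frac14c_R\D(g)+c\sqrt{R\eps}\|\rho^{-3/2}\nabla g\|^2$. For $R\ge R_0$ this absorbs the gradient part of $C\N^2$.
\end{proof}

\subsection{The linear equation with an absorbing term}

Let $\Pi$ be the orthogonal projection of $L^2(\R^3)$ onto the span of the first $n_1$ Hermite functions, and let $\A=\sigma\jv^{-2N}\Pi$. An operator is \emph{causal} if, for each $t_0$, it preserves the property of vanishing for $t<t_0$.

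\begin{lemma}\label{absorb}
There are $n_1,\sigma,C$ such that for small $\eps$ the operator $\mathcal P=\partial_t-L+\A$ has a causal linear right inverse $G:Y\to X$ of norm at most $C$. Moreover $G\mathcal Ph=h$ for all $h\in H^1(\R;\Hs^{N+16})$ that vanish for $t<0$.
\end{lemma}

\begin{proof}
We add a viscosity. Let $\mathcal V=c_N-\Delta$ with $c_N$ large, and $\mathcal P_\nu=\mathcal P+\nu\mathcal V$ for $\nu>0$. Let
\[
V=\{h:\jv^Nh,\ \nabla^Nh\in H^1\},\qquad V'=\{F:\jv^NF,\ \nabla^NF\in H^{-1}\}.
\]
By interpolation, $V'\subset\Hs^{N-1}$. Also $Y\subset L^2(\R;V')$, and $L:L^2(\R;V)\to L^2(\R;V')$ is bounded, by \eqref{leib} and Lemma \ref{prod}.

Let $h\in U:=L^2(\R;V)\cap H^1(\R;V')$ and $F=\mathcal P_\nu h$. We claim that, uniformly in $\nu>0$,
\begin{equation}\label{apri}
\|h\|_X^2+\nu\|h\|_{L^2V}^2\ls I+[F]^2,\qquad I:=|\la F,\jv^{2N}h\ra|+\sum_{|\alpha|=N}|\la\partial^\alpha F,\sS\partial^\alpha h\ra| .
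\end{equation}
Write $\x=\x(h)$, $\y=\y(h)$ and $\e=\x+\y+[F]$. Then $\x\simeq\sum_{j=0}^N\x_j$, where
\[
\x_0=\|\jv^{N-3/2}h\|,\qquad\x_j=\|\jv^{N-j-1/2}\nabla^jh\|\quad(1\le j<N),\qquad\x_N=\|\rho^{-1/2}\nabla^Nh\| .
\]
We also put $\z=\|\cf_{|\omega|\le2\jv}\jv^{-3/2}\nabla^{N+1}h\|$. The parameters are fixed in the order $(n_1,\sigma)$, $R$, $\eps$.

\emph{Step 1: The time derivative.} Let $\mathsf w$ be one of the weights in $[\,\cdot\,]$, so that $|\nabla\mathsf w|\le N\mathsf w$. Suppose that $(i\theta+\nu\mathcal V)k=f$, and test with $\mathsf w^2k$. The real part gives $\nu(\|\mathsf w\nabla k\|^2+\|\mathsf wk\|^2)\ls\|\mathsf wf\|\|\mathsf wk\|$. The imaginary part then gives $|\theta|\|\mathsf wk\|\ls\|\mathsf wf\|$. Together with \eqref{p1} and \eqref{p2}, this shows
\begin{equation}\label{dt}
[\partial_th]\ls[F+Lh-\A h]\ls\e .
\end{equation}
On $\W$ we have $\rho\le2\eps|\theta|$. So the part of $\x_j$ coming from $\W$ is $\ls\eps[\partial_th]$ for $1\le j<N$. For $j=N$ we integrate by parts in $v$ against the weight $\chi_0(\jv/|\omega|)^2\rho^{-1}$, and obtain
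\begin{equation}\label{wave}
\|\cf_\W\rho^{-1/2}\nabla^Nh\|^2\ls\|\cf_{|\omega|\ge\jv/2}\,\rho^{1/2}\nabla^{N-1}h\|\,(\x+\y)\ls\eps\,\e^2 .
\end{equation}

\emph{Step 2: The highest weight.} We test the equation with $\jv^{2N}h$. By Lemma \ref{garding} and Step 1, the principal term satisfies
\[
\Re\la\K(\bar u,\nabla h),\jv^{2N}\nabla h\ra\ge c\,\x_1^2-C\eps^2[\partial_th]^2 .
\]
In the other terms of $-\la B(\bar u,h),\jv^{2N}h\ra$ we replace $K^{i\omega}$ by $K^0$. By Lemma \ref{kernel}(i), this changes the kernel by $O(|\omega|\jv^{-2})$ and its gradient by $O(|\omega|\jv^{-3})$. The factor $\omega$ can be put on the undifferentiated $h$, using $|\omega|\le|\omega-\omega'|+|\omega'|$ and \eqref{ubar} where needed. So the error is $\ls(\eps[\partial_th]+\eps\ell\,\x_0)(\x_0+\x_1)$.

After the replacement, these terms equal $\iint\Gamma_Nh^2$, with $\Gamma_N$ as in \eqref{fric} for $f=\bar u(t)$. They are therefore at least $c\,\x_0^2-C\|h\|^2$. By Lemma \ref{kernel}(iii), $|\la B(h,\bar u),\jv^{2N}h\ra|\ls\|\jv^2h\|^2$.

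By Rellich's theorem, we can fix $n_1$ and $\sigma$ such that $C\|\jv^2h\|^2\le\frac c4(\x_0^2+\x_1^2)+\sigma\|\Pi h\|^2$. The last term equals $\la\A h,\jv^{2N}h\ra$. Using \eqref{dt}, we conclude that
\begin{equation}\label{low}
\x_0^2+\x_1^2+\nu\|\jv^Nh\|_{L^2H^1}^2\ls I+\eps^2\e^2 .
\end{equation}

\emph{Step 3: Intermediate derivatives.} Let $\psi=1-\chi_0(2\jv/|\omega|)$. It equals $1$ outside $\W$, it vanishes for $|\omega|\ge2\jv$, and $|\nabla\psi|\ls\jv^{-1}$. Integrate by parts in $\|\psi\jv^{N-j-1/2}\nabla^jh\|^2$, and use Step 1 on $\W$. With $\x_{N+1}:=\z$, this gives
\[
\x_j^2\ls\x_{j-1}(\x_j+\x_{j+1})+\eps\,\e^2\qquad(2\le j\le N).
\]
By Young's inequality and induction on $j$, we have $\x_j\le\delta\x_{j+1}+C_\delta(\x_1+\sqrt\eps\,\e)$ for any $\delta>0$. With \eqref{low}, it follows that for any $\delta>0$,
\begin{equation}\label{mid}
\x^2\le\delta\z^2+C_\delta(I+\eps\,\e^2).
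\end{equation}

\emph{Step 4: The highest derivatives.} Let $|\alpha|=N$ and $g=\partial^\alpha h$. We apply $\partial^\alpha$ to the equation and test with $\sS g$. By Lemma \ref{mora}(i),
\begin{equation}\label{Sb}
\begin{gathered}
\|\rho^{-1/2}\sS g\|+\|\sS g\|_{L^2H^{-1}}\ls\x,\qquad\|d^{1/2}\nabla\sS g\|\ls\x+\y,\\
\|\cf_\W\rho^{-1/2}\sS g\|\ls\|\cf_\W\rho^{-1/2}g\|,
\end{gathered}
\end{equation}
and $\Re\la\mathcal Vg,\sS g\ra\ge\|g\|_{L^2H^1}^2$ if $R$ is large. By \eqref{p1}, \eqref{p2} and \eqref{Sb}, the terms $J_0(\bar u,h)$, $\partial^\alpha B(h,\bar u)$ and $\partial^\alpha\A h$ contribute $O(\x^2)$.

We split the pairing with $J_1=J_1(\bar u,h)$ into two parts. On $\W$ it is $O(\sqrt\eps\,\e^2)$, by \eqref{p1}, \eqref{wave} and \eqref{Sb}. Outside $\W$, either $|\omega-\omega'|\le2\jv$ or $|\omega'|\ge1$. So \eqref{conv} and \eqref{ubar} give
\[
\|(1-\cf_\W)\rho^{1/2}J_1\|\ls\z+\eps\ell\,\y .
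\]
We apply Lemma \ref{mora}(ii) and \eqref{wave}, and sum over $\alpha$. The result is
\[
c_R\z^2+c\sqrt{R\eps}\,\y^2+c\nu\|\nabla^Nh\|_{L^2H^1}^2\le I+C\sqrt\eps\,\e^2+C\x^2+C\x\z,
\]
where $c$ and $C$ do not depend on $R$. Fix $R$ so large that the term $\sqrt\eps\,\y^2$ on the right is absorbed. Then insert \eqref{mid} with $\delta$ small, and finally take $\eps$ small. Together with \eqref{dt} and \eqref{low}, this proves \eqref{apri}.

\emph{Step 5: Existence.} Fix $t_0$ and consider only functions that vanish for $t<t_0$. Since $I\ls\|F\|_{L^2V'}\|h\|_{L^2V}$, estimate \eqref{apri} shows that $\mathcal P_\nu:U\to L^2V'$ is bounded below, locally uniformly in $\nu\in(0,\infty)$. For large $\nu$ it is a small perturbation of the heat operator $\partial_t+\nu\mathcal V$, so it is invertible. By the method of continuity it is invertible for all $\nu>0$. As $t_0$ is arbitrary, the inverse $G_\nu$ is causal.

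By \eqref{Sb} and the definition of $Y$, we have $I\ls\|F\|_Y\|h\|_X$. So the operators $G_\nu:Y\to X$ are uniformly bounded. Let $G$ be a cluster point as $\nu\to0$, in the weak operator topology. It is a causal right inverse of $\mathcal P$. For $h$ as in the last statement, $\mathcal Ph$ and $\mathcal Vh$ lie in $Y$, and $G_\nu\mathcal Ph=h-\nu G_\nu\mathcal Vh\to h$.
\end{proof}

\subsection{Removal of the absorbing term}

We need a stability estimate for the Markovian operator $L_0h=\Q(\bar u(t),h)+\Q(h,\bar u(t))$. It may lose weights and derivatives.

\begin{lemma}\label{markov}
Let $h\in H^1(0,t_1;\Hs^{22})$ be neutral, with $h(0)=0$ and $\partial_th=L_0h+S$. For every $\delta>0$ there is $C_\delta$, independent of $t_1$ and $\eps$, such that
\[
\|h\|\le\delta\|h\|_{22}+C_\delta\Big(\|S\|_7+\Big\|\int|v|^2h\ud v\Big\|_{L^2_t}\Big),
\]
where all time integrals are taken over $(0,t_1)$.
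\end{lemma}

\begin{proof}
By Lemma \ref{decay}, there is $t_\delta$ such that $|\bar u(t)-m|_{21}\le\delta$ for $t\ge t_\delta$. On $(0,t_\delta)$, identity \eqref{fric} with $l=2$, Lemma \ref{kernel}(iii) and Gronwall's lemma bound the $L^2$ norm of $h$ by $C_\delta\|S\|_7$. We interpolate $\Hs^{21}$ between $L^2$ and $\Hs^{22}$ on this interval, and use Lemma \ref{kernel}(iv). It follows that
\[
\partial_th=L_mh+S',\qquad\|S'\|_7\le C\delta\|h\|_{22}+C_\delta\|S\|_7 .
\]
Let $h_1$ solve $\partial_th_1=\Q(m,h_1)-r\cf_{|v|\le r}h_1+S'$ with $h_1(0)=0$. For large $r$, identity \eqref{fric} with $l=11/2$ gives $\|\jv^4h_1\|\ls\|S'\|_7$. The remainder $h_2=h-h_1$ solves
\[
\partial_th_2=L_mh_2+S'',\qquad S''=r\cf_{|v|\le r}h_1+\Q(h_1,m),\qquad h_2(0)=0 .
\]
By Lemma \ref{kernel}(iii), $\|\jv^{1/2}m^{-1/2}S''\|\ls\|\jv^2h_1\|$. The solution of this equation is unique in $L^2(\jv^4)$, by the Gronwall estimate above. So $h_2$ coincides with the solution in $L^2(m^{-1})$.

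By (L3), the component of $h_2$ orthogonal to the kernel of $L_m$ has norm $\ls\|S'\|_7$. The component in the kernel is determined by the mass, momentum and energy of $h-h_1$. These are bounded in $L^2_t$ by $\|\int|v|^2h\|_{L^2_t}+C\|\jv^4h_1\|$.
\end{proof}

\begin{definition}
Let $X^+\subset X$ and $Y^+\subset Y$ be the spaces of functions that are neutral at almost every time and have finite norms
\begin{align*}
\|h\|_{X^+}&=\|h\|_X+\eps^{1/2}\|\la\omega\ra^2\partial_th\|_{k_0},\\
\|F\|_{Y^+}&=\|F\|_Y+\eps^{1/2}\|\la\omega\ra^2F\|_{k_0}+\Big\|\int_0^t\!\!\int|v|^2F\ud v\ud s\Big\|_{L^2_t}.
\end{align*}
\end{definition}

\begin{theorem}\label{linear}
For small $\eps$ there is a linear map $G^+:Y^+\to X^+$, bounded uniformly in $\eps$, such that $h=G^+F$ solves \eqref{lin}.
\end{theorem}

\begin{proof}
We look for $h=G(F+\A\eta)$ with $\eta=\Pi h$, that is,
\begin{equation}\label{volt}
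\eta=\Pi GF+\Pi G\A\eta .
\end{equation}
We have $\|\A\eta\|_Y\ls\|\eta\|$. So $\Pi G\A$ is causal and bounded from $L^2_t$ to $H^1_t$, with values in a finite-dimensional space. Hence it is a contraction on short time intervals of a fixed length, and \eqref{volt} has a unique solution in $L^2_{\rm loc}([0,\infty))$.

Fix $t_1>0$, put $\eta_1=\cf_{[0,t_1]}\eta$, and let $h=G(F+\A\eta_1)$. Then $\|h\|_X\ls\|F\|_Y+\|\eta_1\|$. On $[0,t_1]$ the function $h$ solves \eqref{lin}, is neutral, and satisfies $\Pi h=\eta$. Since $\int\tau\la\tau\ra^{-3}\ud\tau<\infty$ and $\partial_t\bar u$ is bounded, Lemma \ref{kernel}(iv) gives
\[
\|(L-L_0)h\|_7\ls\eps\big(\|h\|_{21}+\|\partial_th\|_{21}\big)\ls\eps^{3/4}\|h\|_X .
\]
By Lemma \ref{energy}, on $[0,t_1]$ we have
\[
\int|v|^2h=\int_0^t\!\!\int|v|^2F+2\eps\E(\bar u,h),\qquad\|\E(\bar u,h)\|_{L^2_t}\ls\|h\|_X .
\]
Lemma \ref{markov} now yields
\[
\|\eta_1\|\le(C\delta+C_\delta\eps^{3/4})\big(\|F\|_Y+\|\eta_1\|\big)+C_\delta\|F\|_{Y^+} .
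\]
Choose first $\delta$ and then $\eps$ small, and let $t_1\to\infty$. We obtain $\|\eta\|\ls\|F\|_{Y^+}$. Therefore $h=G(F+\A\eta)$ solves \eqref{lin} for all times, and $\|h\|_X\ls\|F\|_{Y^+}$.

Finally, $k_0+14\le N-2$. So Lemma \ref{kernel}(iv) gives $\|\la\omega\ra^2Lh\|_{k_0}\ls\|\la\omega\ra h\|_{N-2}\ls\|h\|_X$. By the equation, this bounds the remaining part of $\|h\|_{X^+}$.
\end{proof}

\section{A priori estimates for the nonlinear problem}\label{sec:nonlin}

\subsection{The quadratic terms}

\begin{lemma}\label{quad}
Let $f\in Z^{2N}$ be neutral. Then
\begin{align}
\|B(f,h)+B(h,f)\|_Y&\ls\eps^{-1/2}\|f\|_{Z^{2N}}\|h\|_X&&\text{for }h\in X,\label{q1}\\
\|B(f,h)+B(h,f)\|_{Y^+}&\ls\eps^{-1/2}\|f\|_{Z^{2N}}\|h\|_{X^+}&&\text{for }h\in X^+,\label{q2}\\
\|B(g,h)+B(h,g)\|_{Y^+}&\ls\eps^{-3/4}\|g\|_{X^+}\|h\|_{X^+}&&\text{for }g,h\in X^+.\label{q3}
\end{align}
\end{lemma}

\begin{proof}
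Let $f$ be neutral. Write $B(f,h)=\nabla\cdot G^0$, and let $G^\alpha=\K(f,\nabla\partial^\alpha h)$ be the principal flux in \eqref{leib}. Lemma \ref{kernel}(ii), applied to $f$ and $\nabla f$, gives
\[
\|\jv^{N+3/2}G^0\|\ls\|f\|_{Z^{13}}\,\x(h),\qquad\eps^{-1/4}\|d^{-1/2}G^\alpha\|\ls\eps^{-1/4}\|f\|_{Z^{12}}\,\y(h).
\]
All other terms in the $Y$ norm are covered by Lemma \ref{prod}. Since $\y(h)\le\eps^{-1/4}\|h\|_X$, we get \eqref{q1} from \eqref{p1} and \eqref{p2}. By \eqref{wiener}, $\|g\|_{Z^{k_0}}\ls\eps^{-1/4}\|g\|_{X^+}$. So \eqref{p3} gives the $Y$ part of \eqref{q3}.

We turn to the two additional terms of the $Y^+$ norm. By Lemma \ref{kernel}(iv),
\begin{align*}
\|\la\omega\ra^2(B(f,h)+B(h,f))\|_{k_0}&\ls\|f\|_{Z^{2N}}\|\la\omega\ra h\|_{N-2},\\
\|\la\omega\ra^2B(g,h)\|_{k_0}&\ls\eps^{-1/2}\|\la\omega\ra g\|_{N-2}\|\la\omega\ra h\|_{N-2}.
\end{align*}
The second line uses $\int|\hat g|_k\ud\theta\ls\eps^{-1/2}\|\la\omega\ra g\|_k$. By Lemma \ref{energy}, the energy term equals $2\eps\|\E(f,h)\|_{L^2_t}\ls\eps\|f\|_{Z^3}\|h\|_3$, and likewise with $g$ in place of $f$.
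\end{proof}

\subsection{Boundary layer and temperature shift}

For $t\ge0$ let $E=B(u,u)-\Q(u,u)$, and let $m_\eps=m_{T_\eps}$. The number $T_\eps$ in \eqref{temp} is the positive root of
\begin{equation}\label{Teq}
3(T_\eps-T_0)=\eps\|\phi\|_{L^2}^2/T_\eps .
\end{equation}
In particular $|m_\eps-m|_k\ls\eps$. With the cutoff $\chi_0$ from above, we define for $t\ge0$
\[
u_a=u+b,\qquad b(t)=\chi_0(t)\int_0^tE\ud s+(1-\chi_0(t))(m_\eps-m),
\]
and let $F_a=B(u_a,u_a)-\partial_tu_a$ be the residual. Let $f_a(t)=u_a(|t|)-\bar u(t)$ for $t\in\R$.

\begin{lemma}\label{app}
We have $u_a(0)=u_0$, the function $f_a$ is neutral, and for every $k$,
\[
\sup_{t\ge0}|b(t)|_k\ls\eps,\qquad\|f_a\|_{Z^k}\ls\eps^{3/4},\qquad\|F_a\|_{Y^+}\ls\eps .
\]
\end{lemma}

\begin{proof}
All bounds in this proof hold in every $\Hs^k$. We have
\[
E(t)=\int_0^{t/\eps}\big[B_\tau(u,u)(t-\eps\tau)-B_\tau(u,u)(t)\big]\ud\tau-\int_{t/\eps}^\infty B_\tau(u,u)(t)\ud\tau .
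\]
We split the first integral at $\tau=t/2\eps$, and use Lemmas \ref{kernel}(iv) and \ref{decay}. This gives the case $j=0$ of
\begin{equation}\label{Eb}
|(\eps\partial_t)^jE(t)|_k\ls\eps\la t\ra^{-2}+\la t/\eps\ra^{-2},\qquad j=0,1,2 .
\end{equation}
For $j=1,2$, each derivative $\eps\partial_t$ either falls on $u$ or produces a boundary term at $\tau=t/\eps$. The first kind of term is $O(\eps\la t\ra^{-2})$ and the second is $O(\la t/\eps\ra^{-3})$. From \eqref{Eb} we get $b=O(\eps)$ and $\partial_tu_a=O(\la t\ra^{-2})$. Both $E$ and $m_\eps-m$ are neutral, hence so are $f_a$ and $F_a$.

\emph{The coefficient $f_a$.} Put $f_1=f_a-(m_\eps-m)$. The difference $u-\bar u$ and its time derivatives are $O(\eps\la t\ra^{-2})$ for $t\ge\eps$. For $0<t\le\eps$ we have $\partial_t^j(u-\bar u)=O(\eps^{1-j})$. Together with \eqref{Eb}, this shows that on $t>0$,
\[
\|f_1\|_k\ls\eps,\qquad\|(\eps\partial_t)^j\partial_tf_1\|_k\ls\eps^{1/2}\quad(j\le2).
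\]
Now $\partial_tu_a(0)=B(u,u)(0)=0$ and $\partial_t\bar u(0)=0$. So the even function $f_1$ belongs to $H^3(\R;\Hs^k)$, with the same bounds. Then \eqref{wiener} gives $\|f_a\|_{Z^k}\ls\eps^{3/4}$.

\emph{The residual.} By the definitions,
\begin{equation}\label{Fa}
F_a=B(b,u_a)+B(u,b)+(1-\chi_0)E-\chi_0'\Big(\int_0^tE\ud s-m_\eps+m\Big).
\end{equation}
This is $O(\eps)$ for $t\le2$. For $t\ge2$ we have $u_a=m_\eps+(u-m)$, and both Maxwellians are stationary for $\Q$. Hence
\[
F_a=\big(B(u_a,u_a)-\Q(u_a,u_a)\big)+\Q(m_\eps-m,u-m)+\Q(u-m,m_\eps-m).
\]
The first term is estimated like $E$, so $F_a=O(\eps\la t\ra^{-2})$. Thus $\|F_a\|_Y\ls\|F_a\|_{N+2}\ls\eps$.

Next, $b(0)=0$. So the products $b(t,v')u_a(t,v)$ and $u(t,v')b(t,v)$, extended by zero, have time derivatives bounded in $L^2_t$. We apply $(\eps\partial_t)^2$ to the first two terms of \eqref{Fa}. One derivative is put on these products and the other on the kernel $B_\tau$. By Lemma \ref{kernel}(iv), the result is $O(\eps)$ in $L^2_t$. The last two terms of \eqref{Fa} are supported in $t\ge1$ and are covered by \eqref{Eb}. Hence $\|\la\omega\ra^2F_a\|_{k_0}\ls\eps$.

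Finally, by Lemma \ref{energy} and \eqref{Teq},
\begin{align*}
\int_0^t\!\!\int|v|^2F_a&=\eps\E(u_a,u_a)(t)-\int|v|^2(u_a(t)-u_0)\\
&=\eps\Big(\E(u_a,u_a)(t)-\frac{\|\phi\|_{L^2}^2}{T_\eps}\Big)-\int|v|^2(u_a(t)-m_\eps).
\end{align*}
The expression in parentheses is $O(\la t\ra^{-2})$, by Lemma \ref{energy} and $u_a-m_\eps=O(\la t\ra^{-2})$. Since $u$ conserves energy, the last integral is $O(\eps)$ and vanishes for $t\ge2$. So the $L^2_t$ norm is $O(\eps)$.
\end{proof}

\section{Existence of solutions and Markovian limit}\label{sec:ex}

\subsection{Existence, uniqueness and relaxation}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Existence.} Take $N=2n$, so that $k_0\ge n$. Let $h$ vanish for $t\le0$. Then $u_\eps=u_a+h$ solves \eqref{main} if and only if
\begin{equation}\label{fp}
\partial_th-Lh=F_a+B(f_a,h)+B(h,f_a)+B(h,h)=:\mathcal F(h).
\end{equation}
By Lemmas \ref{quad} and \ref{app}, for $g,h\in X^+$ we have $\|\mathcal F(0)\|_{Y^+}\ls\eps$ and
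\[
\|\mathcal F(g)-\mathcal F(h)\|_{Y^+}\ls\Big(\eps^{1/4}+\eps^{-3/4}\big(\|g\|_{X^+}+\|h\|_{X^+}\big)\Big)\|g-h\|_{X^+} .
\]
By Theorem \ref{linear}, for small $\eps$ the map $G^+\mathcal F$ is a contraction of a ball of radius $C\eps$ in $X^+$. Its fixed point $h$ solves \eqref{fp} and lies in $H^3(\R;\Hs^n)$. So $u_\eps\in C^1([0,\infty);\Hs^n)$.

\emph{Relaxation.} We have $\|\mathcal F(h)\|_n\ls\|\mathcal F(h)\|_Y\ls\eps$ and $\|Lh\|_n\ls\|h\|_{n+14}\ls\eps$. Therefore
\begin{equation}\label{H1}
\|h\|_{H^1(\R;\Hs^n)}\ls\eps .
\end{equation}
In particular $|h(t)|_n\to0$ as $t\to\infty$. Since $u_a(t)\to m_\eps$, this proves \eqref{temp}.

\emph{Uniqueness.} Let $\tilde u\in C([0,t_1];\Hs^{200})$ be another solution, and let $k=\tilde u-u_\eps$, extended by zero to $t<0$. We differentiate \eqref{main} twice and use Lemma \ref{kernel}(iv). This shows that both solutions are $C^3$ in time with values in $\Hs^{150}$, and that they have the same derivatives up to order three at $t=0$. Also $k$ is neutral.

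Suppose that $k=0$ up to a time $t_0\in[0,t_1)$. Then $k_\delta=\chi_0(|t-t_0|/\delta)k$ tends to zero in $H^3(\R;\Hs^{150})$ as $\delta\to0$. We now use Section \ref{sec:lin} with $N=60$. By \eqref{wiener}, for small $\delta$ the neutral function $f=f_a+h+\frac12k_\delta$ satisfies $\|f\|_{Z^{120}}\ls\eps^{3/4}$.

Let $L'=B(f,\cdot)+B(\cdot,f)$ and $F=(\partial_t-L-L')k_\delta$. Then $F\in Y$. On $[0,t_0+\delta]$ we have $\bar u+f=\frac12(u_\eps+\tilde u)$, so $F$ vanishes there. By the last statement of Lemma \ref{absorb},
\[
k_\delta=G(F+\A k_\delta+L'k_\delta).
\]
By \eqref{q1}, the operator $GL'$ has norm $O(\eps^{1/4})$ on $X$. Hence $k_\delta=G'(F+\A k_\delta)$, where $G'=(1-GL')^{-1}G:Y\to X$ is bounded and causal. So on $[0,t_0+\delta]$ the function $\Pi k_\delta$ solves a homogeneous equation of the form \eqref{volt}, and it vanishes there. By causality, $k_\delta$ vanishes on $[0,t_0+\delta]$ too. It follows that $k=0$ on $[0,t_1]$.
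\end{proof}

\subsection{The Markovian limit and its rate}

\begin{proof}[Proof of Theorem \ref{thm2}]
We have $u_\eps-u=b+h$. Lemma \ref{app} and \eqref{H1} give $\sup_t|u_\eps(t)-u(t)|_n\ls\eps$. By \eqref{temp} and Lemma \ref{decay},
\[
\lim_{t\to\infty}\|u_\eps(t)-u(t)\|_{L^1}=\|m_{T_\eps}-m_{T_0}\|_{L^1}.
\]
Since $T_\eps-T_0=\eps\|\phi\|_{L^2}^2/(3T_0)+O(\eps^2)$, the right-hand side is at least $c\,\eps$.
\end{proof}

\end{document}
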